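\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\T}[1]{#1^{\mathsf{T}}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\quad$\square$\par\medskip}

\title{Rationality of the locus of singularities of an arbitrary Gough-Stewart platform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

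\begin{abstract}
We settle the rationality of the set of singular configurations for every Gough-Stewart platform which is not architecturally singular. All its irreducible components are rational, with exactly one family of exceptions: if base and platform are planar and correspond under an affine map which is not a similarity, one component is birational to the product of an elliptic curve and $\Proj^4$. The components on which the orientation is unconstrained are always rational over $\R$.
\end{abstract}

\section*{Introduction}

A Gough-Stewart platform is a rigid body held by six limbs of adjustable length, which join points $b_1,\ldots,b_6$ of the body to points $A_1,\ldots,A_6$ of a fixed base. These twelve points are the architecture of the robot. A configuration is singular when the six limbs have linearly dependent Pl\"ucker coordinates \cite{Mer}. If this happens in all configurations, the robot is called architecturally singular. Otherwise the singular configurations form a hypersurface $\Sing$ in the group $\SE(3)$ of rigid motions, and one would like to parametrize it by rational functions.

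Such parametrizations are known for planar 3-R\underline{P}R robots \cite{HG} and for linear pentapods \cite{RN}. For Gough-Stewart platforms, special architectures were treated by Bandyopadhyay and Ghosal \cite{BG} and by Aigner and Nawratil \cite{AN}. Coste and Moussa proved that $\Sing$ is rational for a generic architecture with planar base and platform \cite{CM15}, and then for a generic architecture in space \cite{CM}. The last result is, to our knowledge, the most general one. Its proof uses the reciprocal twist to map the cubic surface of singular positions birationally onto a quadric. The open conditions needed for this are verified on an example, and the excluded architectures are not identified. Actual robots, however, tend to have coincident, coplanar or symmetric joints. The cubic surface may then be singular or reducible, and $\Sing$ may have components which cannot be seen at a generic orientation.

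We remove the genericity hypothesis and find all the exceptions (Theorem~\ref{main}). Every component of $\Sing$ which dominates the rotation group is defined over $\R$ and rational over $\R$. Every other component is the product of the space of translations with a surface of orientations. In quaternion coordinates this surface is a plane or a real ruled quadric, unless base and platform are planar and related by an affine map which is not a similarity. In that case it is a quartic ruled over an elliptic curve, and no rational parametrization exists. We also show that the description in \cite{CM} of the cubic surface as a quadric blown up in five points holds whenever this surface is nonsingular, and we answer the two questions at the end of that paper.

The idea of passing through a quadric is taken from \cite{CM}. To control its degenerations we lift the limbs to six lines in $\Proj^4$ and replace twists by alternating forms in five variables. The kernels of a four-dimensional space of such forms were studied by Castelnuovo in connection with the Segre cubic (see \cite[Section 2]{Do15}). The architectures whose singularity equation has degree less than $3$ in the position were investigated by Karger \cite{Ka} and determined by Nawratil \cite{Na,NaLin}; we reprove the part of their results that we use. No step relies on a machine computation.

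Section \ref{Sec1} sets up the problem and works out the exceptional family. Section \ref{Sec2} deals with the components which dominate the rotation group. Section \ref{Sec3} deals with the others and ends with the classification. Section \ref{Sec4} is devoted to the blowing-up and to the points at infinity.

\section{The singularity locus and its two kinds of components}\label{Sec1}

The joints $A_i,b_i\in\R^3$ are arbitrary, and some of them may coincide. We choose the origins of the two frames so that $A_1=b_1=0$. Dot, cross and mixed products are extended multilinearly to complex vectors, and $|v|^2$ always means $v\cdot v$.

\subsection{The equation, and the affine dimension of an architecture}

In the configuration $(R,P)\in\SE(3)$, the $i$-th limb joins $A_i$ to $Rb_i+P$. Its Pl\"ucker coordinates
\begin{equation}\label{row}
\bigl(P+Rb_i-A_i,\ A_i\times(P+Rb_i)\bigr)
\end{equation}
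form the $i$-th row of a matrix $\Jac$, and we set $F(R,P)=\det(\Jac)$. This row vanishes when $P$ is the point
$$P_i=A_i-Rb_i .$$
\emph{Throughout the paper we assume that $F$ is not identically zero on $\SE(3)$.} We denote by $\Sing$ the complex hypersurface $F=0$ in $\SO(3,\C)\times\C^3$.

\begin{lemma}\label{basic}
The six tensors $T_i=(1,A_i)\otimes(1,b_i)\in\R^4\otimes\R^4$ are linearly independent, and their span $L$ contains no subspace $(1,a)\otimes\R^4$. The $A_i$ are not collinear, and neither are the $b_i$.
\end{lemma}

\begin{proof}
Fix $(R,P)$ with $F(R,P)\neq0$. There is a linear map $\R^4\otimes\R^4\to\R^6$ which sends each $(1,a)\otimes(1,b)$ to $(P+Rb-a,\,a\times(P+Rb))$. The images of the $T_i$ are independent, so the $T_i$ are independent and the map is injective on $L$. But it kills $(1,a)\otimes(1,R^{-1}(a-P))$. For the last assertion, six lines meeting a common line have dependent Pl\"ucker coordinates.
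\end{proof}

The \emph{affine dimension} $d$ of the architecture is the dimension of the span of the six points $(A_i,b_i)\in\R^6$. We have $2\le d\le5$. The value $d=2$ means that base and platform are planar and that an affine bijection between their planes sends each $A_i$ to $b_i$.

We can write $A_i=\mA u_i$ and $b_i=\mB u_i$, where $u_1=0,u_2,\ldots,u_6$ span $\R^d$. Here $\mA,\mB$ are real $3\times d$ matrices of rank at least $2$, with $\ker\mA\cap\ker\mB=0$. Put $\mC=R\mB-\mA$. A twist $(\Omega,V)$ is reciprocal to the six limbs if and only if the polynomial
\begin{equation}\label{phi}
\phi(u)=V\cdot(P+\mC u)+[\Omega,\mA u,P+\mC u]
\end{equation}
vanishes at $u_1,\ldots,u_6$. Up to sign, $F$ is the determinant of the linear map $(\Omega,V)\mapsto(\phi(u_i))_i$. The quadratic part of $\phi$ is $[\Omega,\mA u,R\mB u]$.

\subsection{Horizontal and vertical components}

For a quaternion $q=q_0+\vec q$, with $\vec q=(q_1,q_2,q_3)$, let $N(q)=q_0^2+|\vec q\,|^2$. The formula
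\begin{equation}\label{quat}
R(q)v=qvq^{-1}=v+\frac{2}{N(q)}\bigl(q_0\,\vec q\times v+\vec q\times(\vec q\times v)\bigr)
\end{equation}
identifies $\SO(3,\C)$ with the complement of $N=0$ in $\Proj^3$. We call a surface of rotations a plane, a quadric, etc.\ if its closure in $\Proj^3$ is one. Rotating the two frames acts on $q$ by a real orthogonal transformation, so these notions do not depend on the frames. The rotations of trace $-1$ form the plane $q_0=0$. A rotation other than the identity fixes only the multiples of $\vec q$.

An irreducible component of $\Sing$ is \emph{horizontal} if it dominates $\SO(3,\C)$, and \emph{vertical} otherwise. A vertical component is a product $S\times\C^3$, where $S$ is an irreducible surface of orientations at which all positions are singular.

Let $K=\R(\SO(3))$, a purely transcendental extension of $\R$. The generic orientation is an element $R\in\SO(3,K)$, and $F(R,\cdot)=0$ is a surface over $K$. Suppose that each component of this surface over $\overline K$ is defined over $K$ and $K$-rational. Then these components are the generic fibres of the horizontal components, which are therefore defined over $\R$ and rational over $\R$.

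\subsection{The terms of degree 3}

Let $(n_1,n_2,p)$ be a direct orthonormal basis of $\R^3$. Consider the vectors $\alpha_j=(n_j\cdot A_i)_i$, $\beta_j=(n_j\cdot Rb_i)_i$ and $\mathbf 1=(1,\ldots,1)$ of $\R^6$. Products of such vectors are taken componentwise. Write (\ref{row}) in this basis, with $P=\tau p$. Only three columns depend on $\tau$, and their coefficients of $\tau$ are $\mathbf 1,\alpha_2,-\alpha_1$. So $F$ has degree at most $3$ in $P$, and its homogeneous part of degree $3$ is given by
\begin{equation}\label{F3}
\begin{aligned}
F_3(R,p)&=\det(\beta_1-\alpha_1,\ \beta_2-\alpha_2,\ \mathbf 1,\ \alpha_2,\ -\alpha_1,\ \alpha_1\beta_2-\alpha_2\beta_1)\\
&=\pm\det(\mathbf 1,\ \alpha_1,\ \alpha_2,\ \beta_1,\ \beta_2,\ \alpha_1\beta_2-\alpha_2\beta_1),
\end{aligned}
\end{equation}
with a constant sign. The $\alpha_j,\beta_j$ lie in a space of dimension $d$. Hence $F_3=0$ if $d\le3$.

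\subsection{A case study: planar affine platforms}

Suppose that $d=2$. By the singular value decomposition we can choose the frames so that
$$\mA(\xi_1,\xi_2)=(\xi_1,\xi_2,0),\qquad \mB(\xi_1,\xi_2)=(\sigma_1\xi_1,\sigma_2\xi_2,0),\qquad 0<\sigma_1\le\sigma_2 .$$
The number $\kappa=(\sigma_2-\sigma_1)/(\sigma_2+\sigma_1)\in[0,1)$ vanishes exactly when the affine map is a similarity. It is known that $F$ has degree $1$ in $P$ for these platforms (see \cite{Ka,NaLin}). What matters here is the factor which does not involve $P$.

\begin{proposition}\label{d2}
Let $d=2$. If $\kappa=0$, the vertical components lie over the four planes $q_0q_3(q_1^2+q_2^2)=0$. If $\kappa\ne0$, there is exactly one vertical component. Its real points are Zariski dense, and it is birational over $\R$ to $\mathcal E_\kappa\times\Proj^4$, where $\mathcal E_\kappa$ is the elliptic curve
$$\eta^2=(1+x^2)^2-4\kappa^2x^2 .$$
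This component is not unirational, even over $\C$.
\end{proposition}

\begin{proof}
Let $\delta$ be the determinant of the evaluation at $u_1,\ldots,u_6$ of polynomials of degree $\le2$ on $\R^2$. Then $F$ is $\pm\delta$ times the determinant of $(\Omega,V)\mapsto\phi$. This map is block triangular, since the quadratic part of $\phi$ does not involve $V$. Let $(e_j)$ be the standard basis and $r_j=Re_j$. The diagonal blocks have determinants $[P,\sigma_1r_1-e_1,\sigma_2r_2-e_2]$ and
$$[\sigma_1\,e_1\times r_1,\ \sigma_2\,e_1\times r_2+\sigma_1\,e_2\times r_1,\ \sigma_2\,e_2\times r_2].$$
Using $(a\times b)\times(a\times c)=[a,b,c]\,a$, we obtain
\begin{equation}\label{factor}
F=\pm\delta\sigma_1\sigma_2\,(\sigma_2R_{13}R_{32}-\sigma_1R_{23}R_{31})\,[P,\sigma_1r_1-e_1,\sigma_2r_2-e_2].
\end{equation}

The last factor contributes no vertical component, except possibly some which already come from the previous factor. Indeed, if it vanishes for all $P$, then $R\mB u=\mA u$ for some $u\neq0$. All the quadratic parts $[\Omega,\mA u,R\mB u]$ then vanish at this $u$, so the block of $\Omega$ is singular.

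By (\ref{quat}), $NR_{13}$ and $NR_{31}$ are $2(q_1q_3\pm q_0q_2)$, while $NR_{32}$ and $NR_{23}$ are $2(q_2q_3\pm q_0q_1)$. So the vertical components lie over the quartic
$$\kappa\,q_1q_2(q_0^2+q_3^2)+q_0q_3(q_1^2+q_2^2)=0 .$$
This settles the case $\kappa=0$. If $\kappa\ne0$, the quartic has no component in $q_0q_1=0$. In the coordinates $q=(1:z:xz:y)$, $z\neq 0$, its equation is
$$\kappa x(1+y^2)+y(1+x^2)=0,$$
and $z$ is free. The substitution $\eta=2\kappa xy+1+x^2$ turns this plane curve into $\mathcal E_\kappa$. It has genus $1$, because the four branch points $\pm\kappa\pm i\sqrt{1-\kappa^2}$ are distinct. It has a smooth real point $x=y=0$, so its real points are dense. Finally, every rational map from an affine space to a curve of genus $1$ is constant.
\end{proof}

By (\ref{factor}), any six points $u_i$ not lying on a conic give a platform which is not architecturally singular. For instance, take $A_i=(j,l,0)$ and $b_i=(j,3l,0)$, where $(j,l)$ runs over the six pairs of nonnegative integers with $j+l\le2$. Then $\kappa=1/2$, and a component of $\Sing$ is fibred over $\eta^2=x^4+x^2+1$.

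\section{Reciprocal forms and the horizontal components}\label{Sec2}

In this section $k$ is a field containing $\R$, and $R\in\SO(3,k)$ is an orientation for which $F(R,\cdot)$ is not the zero polynomial. Let $\Sigma$ be the surface $F(R,\cdot)=0$ and $\Sigma^h$ its projective closure. Points and components are taken over $\overline k$ unless otherwise stated.

\subsection{Six lines in $\Proj^4$}

Let $E=k\oplus k\oplus k^3$, with coordinates $(s,t,w)$. Let $\ell_i\subset\Proj(E)$ be the line through $(1,0,A_i)$ and $(0,1,Rb_i)$, and let $H$ be the hyperplane $s+t=0$. We identify a position $P$ with the point $x_P=(1,-1,P)$, so that $\Sigma^h\subset\Proj(H)$. The line $\ell_i$ meets $\Proj(H)$ in the single point $x_{P_i}$.

The projection from $x_P$ is
\begin{equation}\label{proj}
(s,t,w)\longmapsto(s+t,\ w+tP).
\end{equation}
It sends the two points defining $\ell_i$ to $(1,A_i)$ and $(1,Rb_i+P)$. Thus \emph{the limbs in position $P$ are the projections of the $\ell_i$ from $x_P$}. In particular the $\ell_i$ are linearly independent in $\bigwedge^2E$. The alternating forms on $E$ which vanish on each $\ell_i$ therefore make up a space $\Lambda$ of dimension $4$. We call them \emph{reciprocal forms}. For $x\in\Proj(E)$ put
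$$\Lambda_x=\{\omega\in\Lambda : x\in\ker\omega\}.$$
By (\ref{proj}), $\Lambda_{x_P}$ is the space of reciprocal twists in position $P$.

The maps $\omega\mapsto\omega(x,\cdot)$ define a morphism $\Lambda\otimes\mathcal O\to\Omega^1_{\Proj(E)}(2)$ of vector bundles of rank $4$. Its determinant is a cubic form $f$, and $f(x)=0$ if and only if $\Lambda_x\ne0$. So the zero set of $f$ in $\Proj(H)$ consists of $\Sigma^h$ and possibly the plane at infinity.

\begin{lemma}\label{nondeg}
No point of $\Proj(E)$ lies in the kernel of all reciprocal forms. No four of the $\ell_i$ are concurrent, and no line meets all six.
\end{lemma}

\begin{proof}
We show that otherwise $\Lambda_y\neq0$ for general $y\in\Proj(H)$. If $x$ lies in all the kernels, then $\omega\mapsto\omega(y,\cdot)$ maps $\Lambda$ to the three-dimensional space of linear forms vanishing at $x$ and $y$, so it is not injective. Four independent lines through $x$ span $x\wedge E$, which puts $x$ in all the kernels. If a line meets all the $\ell_i$, take a plane containing this line and $y$. The form of rank $2$ whose kernel is this plane belongs to $\Lambda_y$.
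\end{proof}

\subsection{The quadric surface $Q$}

In this subsection and the next one we assume that $P_1,\ldots,P_6$ are not coplanar.

An alternating form vanishing on $H$ can be written $(s+t)\wedge\psi$. It is reciprocal only if $\psi$ vanishes at all the $x_{P_i}$, and then it is zero. So restriction embeds $\Lambda$ in $\bigwedge^2H^*$. Let $Q\subset\Proj(\Lambda)$ be the set of forms whose restriction to $H$ is degenerate. For $\omega\in Q$ the kernel of $\omega|_H$ is a line $D_\omega\subset\Proj(H)$. This identifies $Q$ with the section by a $\Proj^3$ of the Klein quadric of lines of $\Proj(H)$. If $x\in\Proj(H)$ and $0\neq\omega\in\Lambda_x$, then $\omega\in Q$ and $x\in D_\omega$.

\begin{lemma}\label{quadric}
Either $Q$ is an irreducible quadric, or it is the union of two planes, one consisting of the lines through a point and the other of the lines in a plane. Every component of $Q$ is defined over $k$ and $k$-rational.
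\end{lemma}

\begin{proof}
A nondegenerate quadratic form in six variables has rank at least $2$ on a subspace of dimension $4$. If the rank is $2$, we get two planes of the Klein quadric which meet in a line. They belong to different families, so the Galois group cannot exchange them. If the rank is at least $3$, then $Q$ is irreducible with at most one singular point $\omega_0$. Choose a $k$-point $x\in\Proj(H)$, not on $D_{\omega_0}$ if $\omega_0$ exists. The three linear conditions $\omega(x,H)=0$ have a nonzero solution in $\Lambda$. This is a smooth $k$-point of $Q$, and projection from it is birational.
\end{proof}

\subsection{The components of $\Sigma^h$}

\begin{proposition}\label{components}
Suppose that the $P_i$ are not coplanar, and let $Y$ be an irreducible component of $\Sigma^h$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $Y$ is defined over $k$ and $k$-rational;
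\item[(b)] $Y$ is a plane, and it is the union of the $D_\omega$ for $\omega$ on a line $Z\subset\Proj(\Lambda)$ consisting of forms of rank $2$.
\end{itemize}
\end{proposition}

\begin{proof}
Over a dense open set $Y^\circ\subset Y$ the dimension of $\Lambda_x$ is constant. The variety $J$ of pairs $(x,\omega)$ with $x\in Y^\circ$ and $\omega\in\Proj(\Lambda_x)$ is then irreducible, of dimension at least $2$. Let $Z$ be the closure of its image in $Q$. Recall that $\omega\wedge\omega\in\bigwedge^4E^*\simeq E$ spans $\ker\omega$ if $\omega$ has rank $4$, and vanishes if $\omega$ has rank $2$.

Suppose first that the general form in $Z$ has rank $4$. Then $\omega$ determines $x$, so $J\to Z$ is birational. Hence $\dim J=2$, $Z$ is a component of $Q$, and $\omega\mapsto\omega\wedge\omega$ maps $Z$ birationally onto $Y$. This map is defined over $k$, so Lemma \ref{quadric} gives (a).

Suppose now that all forms in $Z$ have rank $2$. The kernel of a reciprocal form $\omega$ of rank $2$ is a plane of $\Proj(E)$ which cuts $\Proj(H)$ along $D_\omega$, so $f$ vanishes on $D_\omega$. The union of the $D_\omega$, $\omega\in Z$, is thus an irreducible closed set which contains $Y$ and on which $f$ vanishes. It is therefore equal to $Y$. There are four cases.

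\emph{$Y$ is a plane.} If $Z$ is a line we have (b). Otherwise $Z$ spans the plane of all lines of $Y$. This plane is then a component of $Q$, so it is defined over $k$, and so is $Y$.

In the other three cases $Y$ is defined over $k$, being the only component of degree at least $2$.

\emph{$Y$ is a nonsingular quadric.} The rest of $\Sigma^h$ is at most a plane, so one of the $k$-points $P_i\in\Sigma$ lies on $Y$. Hence $Y$ is $k$-rational.

\emph{$Y$ is a cubic which is not a cone.} An irreducible cubic surface which is not a cone and contains infinitely many lines has a line as its singular locus (\cite{BW}, \cite[Section 9.2]{Do}). This line is defined over $k$ and consists of double points. Projection from one of its $k$-points is birational.

\emph{$Y$ is a cone of degree at least $2$, with vertex $v$.} Then $Z$ is the curve of its generators. It has degree $\deg Y$ in the plane $\Pi$ of lines through $v$. It spans $\Pi$, so $\Pi\subset Q$. The quadratic map $\omega\mapsto\omega\wedge\omega$ vanishes on $Z$. It does not vanish on the whole of $\Pi$, for otherwise $f$ would vanish on every line of $\Proj(H)$ through $v$. So $Z$ is a conic $c(\omega)=0$, $Y$ is a quadric cone, and on $\Pi$ we have $\omega\wedge\omega=c(\omega)\,x_0$ for a fixed $x_0\neq0$. For $\omega\in\Pi\setminus Z$ the kernel $x_0$ lies in $H$, because $\omega|_H$ is degenerate, and hence on $D_\omega$. Therefore $x_0=v$.

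Choose $i$ with $x_{P_i}\ne v$, and let $\omega\in\Pi$ correspond to the line joining $v$ and $x_{P_i}$. The linear form $\omega(x_{P_i},\cdot)$ vanishes on $H$ and on $\ell_i$, hence on $E$. So $\ker\omega$ contains a point other than $v$, which forces $\omega\in Z$. Thus $P_i$ is a smooth $k$-point of the quadric $Y$, and $Y$ is $k$-rational.
\end{proof}

\subsection{The generic orientation}

We now take $k=K$ and the generic orientation $R$. It remains to exclude conjugate planes in case (b), and to treat coplanar $P_i$.

\begin{lemma}\label{position}
No three of the $\ell_i$ are coplanar. If four of them lie in a hyperplane, they have exactly two common transversals in it, and each of these is defined over $K$.
\end{lemma}

\begin{proof}
For a set of limbs, let $d_A$ and $d_b$ be the dimensions of the affine spans of their joints on the base and on the platform. A generic rotation puts two subspaces of $\R^3$ in general position. So the corresponding lines $\ell_i$ span a projective space of dimension $1+\min(3,d_A+d_b)$.

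For three coplanar lines we would have $d_A=0$ or $d_b=0$. They would be concurrent as well as coplanar, hence dependent. For four lines in a hyperplane we have $d_A+d_b\le2$, and $d_A,d_b\neq0$ by Lemma \ref{nondeg}. So the points $(1,0,A_i)$ lie on one line and the points $(0,1,Rb_i)$ on another. These two transversals are skew and defined over $K$. The transversals of four independent lines of $\Proj^3$ form the intersection of the Klein quadric with a line. As two of them are skew, this line is not contained in the quadric, and there is no third one.
\end{proof}

\begin{lemma}\label{planes}
For the generic orientation, a plane $Y$ as in Proposition \ref{components}(b) is defined over $K$.
\end{lemma}

\begin{proof}
A line $Z$ of forms of rank $2$ consists of the forms $\psi_0\wedge\psi$, with $\psi_0$ fixed and $\psi$ in a pencil. Their kernels are the planes which contain a fixed line $G$ and lie in a fixed hyperplane $M$, and $Y=M\cap\Proj(H)$. Each $\ell_i$ meets all these planes. So it lies in $M$ or meets $G$.

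Suppose that $Y$ has a Galois conjugate $Y'\ne Y$, and let $Z',G',M'$ be the corresponding conjugates. Then $M'\neq M$ and $Z'\neq Z$. Since $\ell_i$ is defined over $K$, it lies in the plane $M\cap M'$ or meets both $G$ and $G'$. By Lemma \ref{position}, at least four of the $\ell_i$ are not in $M\cap M'$, and these meet both $G$ and $G'$.

If $G$ and $G'$ were skew, these four lines would lie in the hyperplane spanned by $G$ and $G'$. By Lemma \ref{position} their transversal $G$ would be defined over $K$, which is absurd. So $G$ and $G'$ have a common point $x$, which lies in the kernel of every form of $Z$ and of $Z'$. By Lemma \ref{nondeg} the lines $Z,Z'$ do not span $\Proj(\Lambda)$, so they share a form. Its kernel is the plane $M\cap M'$, which therefore contains $G$ and $G'$.

Each of our four lines meets this plane in a single point, and this point must be in $G\cap G'$. If $G\ne G'$, the four lines are concurrent. If $G=G'$, then $G$ meets all the $\ell_i$, including those in $M\cap M'$. Both cases contradict Lemma \ref{nondeg}.
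\end{proof}

\begin{theorem}\label{horizontal}
Every horizontal component of $\Sing$ is defined over $\R$ and rational over $\R$.
\end{theorem}

\begin{proof}
If the $P_i$ are not coplanar for the generic orientation, apply Proposition \ref{components} and Lemma \ref{planes}.

Suppose that they are coplanar. Then for every real rotation $R$ there is a real $n\ne0$ such that $n\cdot A_i=(\T Rn)\cdot b_i$ for all $i$. The pairs $(n,n')$ with $n\cdot A_i=n'\cdot b_i$ for all $i$ form a vector space of dimension $6-d$. Each one-dimensional subspace of it accounts for at most a circle of rotations. Hence $3\le(5-d)+1$, that is, $d\le3$. By (\ref{F3}), $F$ has degree at most $2$ in $P$.

Moreover $F$ vanishes on a plane defined over $K$ and containing the $P_i$. Indeed, for $P$ in this plane the six vectors $P-P_i$ span a space of dimension at most $2$, so the first three columns of $\Jac$ are dependent. Thus $F$ splits over $K$ into factors of degree $1$ in $P$, and all components of $\Sigma$ are planes defined over $K$.
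\end{proof}

\section{The vertical components}\label{Sec3}

The case $d=2$ was treated in Proposition \ref{d2}.

\subsection{Architectures of affine dimension 4 or 5}

The next lemma belongs to the classification of non-cubic singularity surfaces in \cite{Ka,Na}. We include a direct proof.

\begin{lemma}\label{cubicpart}
If $d\ge4$, then $F_3$ is not identically zero.
\end{lemma}

\begin{proof}
Let $\cA$ and $\cB$ be the spaces of vectors $(n\cdot A_i)_i$ and $(n'\cdot b_i)_i$, for $n,n'\in\R^3$. They lie in the space $\R^5$ of vectors with first coordinate zero. Each has dimension $2$ or $3$, and their sum has dimension $d$.

Suppose that $F_3=0$. In (\ref{F3}), the orthonormal pairs $(n_1,n_2)$ and $(\T Rn_1,\T Rn_2)$ can be chosen independently. Changing the sign of $\T Rn_2$ and comparing, we get $\alpha_1\wedge\alpha_2\wedge\beta_1\wedge\beta_2\wedge\alpha_1\beta_2=0$. By orthogonalization it follows that
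\begin{equation}\label{wedge}
\alpha\wedge\beta\wedge\alpha\beta\wedge\alpha'\wedge\beta'=0\qquad\text{for all }\alpha,\alpha'\in\cA,\ \beta,\beta'\in\cB .
\end{equation}
For general $\alpha,\beta$, we read this in the three-dimensional space $\R^5/\langle\alpha,\beta\rangle$. There the images of $\cA$ and $\cB$ have dimensions $\dim\cA-1$ and $\dim\cB-1$, and their sum has dimension $d-2$. Up to exchanging base and platform, there are three cases.

\emph{Case $d=4$.} Equation (\ref{wedge}) gives $\alpha\beta\in\cA+\cB$ for general, hence for all, $\alpha,\beta$. So every coordinate of $T_i$, as a function of $i$, lies in the five-dimensional space $\R\mathbf 1+\cA+\cB$. This contradicts the independence of the $T_i$.

\emph{Case $d=5$, $\dim\cA=\dim\cB=3$.} Equation (\ref{wedge}) gives $\alpha\beta=g\alpha+g'\beta$. The functions $g,g'$ are regular on the complexification of $\cA\times\cB$ outside the set $\alpha\wedge\beta=0$. This set has codimension $3$, so $g$ and $g'$ are polynomials. By homogeneity $g$ is a linear form in $\beta$ and $g'$ is a linear form in $\alpha$, say $g=n'\cdot b$ and $g'=n\cdot a$ with $a,b\in\R^3$. Thus
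$$(A_i-a)\otimes(b_i-b)=a\otimes b\qquad(i=1,\ldots,6).$$
If $a\otimes b\ne0$, the $A_i$ are collinear. Otherwise each limb has $A_i=a$ or $b_i=b$. Then all limbs meet a line through $a$ and $Rb+P$, and $F=0$. Both are impossible.

\emph{Case $d=5$, $\dim\cA=2$, $\dim\cB=3$.} Here $\R^5=\cA\oplus\cB$, and (\ref{wedge}) says that the $\cB$-component of $\alpha\beta$ is proportional to $\beta$. It is bilinear in $\alpha,\beta$, so it equals $(n\cdot a)\beta$ for some fixed $a\in\R^3$. Given $b\in\R^3$, choose $\lambda\in\R^6$ with $\sum\lambda_i=0$, $\sum\lambda_iA_i=0$ and $\sum\lambda_ib_i=b$. Since $\lambda$ annihilates $\cA$, we get $\sum\lambda_iA_i\otimes b_i=a\otimes b$, that is, $\sum\lambda_iT_i=(1,a)\otimes(0,b)$.

So the image of $L$ in $(\R^4/\R(1,a))\otimes\R^4$ has dimension at most $3$. Four of the vectors $(1,b_i)$ are independent, so this forces $A_i=a$ for some $i$. Then $L$ contains $(1,a)\otimes\R^4$, contrary to Lemma \ref{basic}.
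\end{proof}

\begin{proposition}\label{d45}
If $d\ge4$, there is at most one vertical component, and it lies over a real plane.
\end{proposition}

\begin{proof}
Let $g(q)$ be a reduced real equation, of degree $e$, of the union of the surfaces $S\subset\Proj^3$ over which there is a vertical component. Let $(q,q')$ be an orthonormal pair of real quaternions, so that $q'=pq$ for a unit vector $p$. The rotation $R(xq+yq')$ is $R(q)$ followed by a rotation about $p$ through an angle $\theta$, with $\tan(\theta/2)=y/x$. This rotation leaves $\beta_1\wedge\beta_2$ unchanged, and the last column in (\ref{F3}) is linear in $(\cos\theta,\sin\theta)$. Hence
$$F_3\bigl(R(xq+yq'),p\bigr)=\frac{\gamma\,(x^2-y^2)+2\gamma'xy}{x^2+y^2},\qquad\gamma=F_3(R(q),p).$$

For a general pair $(q,q')$ we have $\gamma\ne0$ by Lemma \ref{cubicpart}, and the complex line through $q$ and $q'$ meets $g=0$ in $e$ distinct points outside $N=0$. The numerator vanishes at these points, so $e\le2$. If $e=2$, then $g(xq+yq')$ is proportional to the numerator, so $g(q)+g(q')=0$. By continuity this holds for all orthonormal pairs. Applied to the three pairs in an orthonormal triple, it gives $g=0$, which is absurd. So $e\le1$.
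\end{proof}

\subsection{Architectures of affine dimension 3}

For a $3\times3$ matrix $X$, define a vector $\mu_R(X)$ and a quadratic form $h_X$, both linear in $X$, by
$$\mu_R(a\T b)=a\times Rb,\qquad h_{a\T b}(q)=N(q)\;a\cdot R(q)b .$$
The form $h_X$ is familiar from the problem of absolute orientation \cite{Ho}. After rotating the frames, a real $X$ is diagonal, with entries $c_1,c_2,c_3$. Then $h_X$ is diagonal, with entries
\begin{equation}\label{eigen}
c_1+c_2+c_3,\quad c_1-c_2-c_3,\quad -c_1+c_2-c_3,\quad -c_1-c_2+c_3 .
\end{equation}
So $X\mapsto h_X$ is injective and its values have trace zero. The derivative of the function $h_X/N$ at $R$, along the infinitesimal rotation with vector $w$, is $-w\cdot\mu_R(X)$. Therefore $\mu_{R(q)}(X)=0$ if and only if $q$ is an eigenvector of $h_X$.

Now let $d=3$, and put
$$\cX=\Bigl\{\,\sum\lambda_iA_i\T{b_i}\ :\ \lambda\in\C^6,\ \sum\lambda_i=0,\ \sum\lambda_iu_i=0\Bigr\}.$$
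This space is defined over $\R$, and it has dimension $2$ by Lemma \ref{basic}. If $X\in\cX$ corresponds to $\lambda$, the combination of the rows (\ref{row}) with coefficients $\lambda_i$ is $(0,\mu_R(X))$.

\begin{lemma}\label{three}
Let $R\in\SO(3,\C)$ be such that $F(R,P)=0$ for all $P$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\mu_R(X)=0$ for some nonzero $X\in\cX$;
\item[(ii)] for some $\Omega\ne0$, the quadratic form $[\Omega,\mA u,R\mB u]$ in $u$ is zero;
\item[(iii)] the kernel of $\mC$ is a line $\C u_R$, and $\mA u_R\cdot\mu_R(X)=0$ for all $X\in\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) and (ii) fail. The failure of (ii) implies that $\mC$ has rank at least $2$. Let $P$ be general, and let $(\Omega,V)\neq0$ be a reciprocal twist, with polynomial $\phi$ as in (\ref{phi}). If $\Omega=0$, then $\phi$ is affine and vanishes at the $u_i$, so it is zero. Then $V$ is orthogonal to $P$ and to the image of $\mC$, so $V=0$. Hence $\Omega\ne0$.

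The vector $\Omega$ is orthogonal to the two-dimensional space $\mu_R(\cX)$, so after scaling it does not depend on $P$. A polynomial of degree $\le2$ vanishing at the $u_i$ is determined by its quadratic part. So $\phi$ does not depend on $P$ either, and it is nonzero because (ii) fails.

If $\mC$ were invertible, (\ref{phi}) would give $\phi(-\mC^{-1}P)=0$ for general $P$, a contradiction. So $\ker\mC$ is a line $\C u_R$. The linear part of $\phi$ takes the value $[\Omega,\mA u_R,P]$ at $u_R$. As this does not depend on $P$, the vector $\mA u_R$ is a multiple of $\Omega$, which gives (iii).
\end{proof}

\begin{proposition}\label{d3}
If $d=3$ and $S\times\C^3$ is a vertical component, then $S$ is a plane or a quadric $n\cdot Rv=0$, where $n$ and $v$ are nonzero real vectors.
\end{proposition}

\begin{proof}
One of the conditions of Lemma \ref{three} holds on a dense open subset of $S$. We shall use twice the fact that an irreducible surface lying on two linearly independent quadrics is a plane.

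\emph{Condition (i).} Suppose that $S$ is not a plane. Consider the plane quartic curve $\det(h_X-\tau N)=0$ in $\Proj(\cX\oplus\C)$. A general $q\in S$ lies in the kernel of one of the corresponding forms, and finitely many kernels cannot cover $S$. So $S$ lies in the irreducible variety swept out by the kernels at the general points of some component $\Delta$ of the quartic. This variety is not $\Proj^3$, since (i) implies $F(R,\cdot)=0$. So it equals $S$. These kernels then have dimension at least $2$, and $\Delta$ is a multiple component: a line or a conic.

If $\Delta$ is a line, it is a pencil of symmetric matrices $g_0+zg_1$. Let $q(z)$ be a local section of the kernels. Differentiating $\T{q(z)}(g_0+zg_1)q(z)=0$ shows that $q(z)$ lies on the quadric $g_1$, and hence on $g_0$. So $S$ lies on both, and is a plane after all.

If $\Delta$ is a conic, the determinant is a square. For real $X\in\cX$ the eigenvalues (\ref{eigen}) are then of the form $\tau,\tau,-\tau,-\tau$. Adding the first one to each of the others shows that two of the $c_j$ vanish. So $\cX$ is a pencil of matrices of rank one. Such a pencil is $\{a\T v: a\cdot n=0\}$ or $\{n\T b: b\cdot v=0\}$, with $n,v$ real and nonzero. In both cases (i) reads $n\cdot Rv=0$.

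\emph{Condition (ii).} The images of $\mA u$ and $R\mB u$ in $\C^3/\C\Omega$ are the columns of a $2\times2$ matrix of linear forms with determinant zero. By unique factorization, its rows or its columns are linearly dependent over $\C$. If the rows are, then $\mA$ and $\mB$ have rank $2$ and $R$ sends the real plane $\mathrm{im}\,\mB$ to $\mathrm{im}\,\mA$. This gives only a curve of rotations.

Neither column is zero. So for general $R\in S$ there is $c\ne0$ such that $R\mB-c\mA$ vanishes on a plane $W\subset\C^3$. The quadratic form $|\mB u|^2-c^2|\mA u|^2$ vanishes on $W$, so it is degenerate. It is definite for $c^2=-1$, so only finitely many $c$ can occur, and we may take $c$ constant. If this form were nonzero, there would be at most two choices for $W$. Each would leave at most one choice for $R$, since $\mB$ is injective on $W$ and $R$ is prescribed on the plane $\mB W$.

So the form is zero. Then $\mA$ is invertible and $\mB=cO\mA$, with $O$ real orthogonal, and $RO$ fixes a plane pointwise. If $\det O=1$, this determines $R$. Hence $\det O=-1$ and $-RO$ is a rotation of trace $-1$, so $S$ is a plane.

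\emph{Condition (iii).} Let $\Gamma\subset\Proj^2$ be the closure of the set of points $[u_R]$, for general $R\in S$. It is irreducible, and $|\mA u|^2=|\mB u|^2$ on $\Gamma$. Neither $\mA u$ nor $\mB u$ vanishes at a point of $\Gamma$. Indeed, if $\mA u=0$, we may take $u$ real, since $\ker\mA$ is at most a real line; then $|\mB u|^2=0$ gives $\mB u=0$, which is impossible. The same argument applies to $\mB$.

Two nonzero vectors of $\C^3$ with the same square are in the same orbit of $\SO(3,\C)$. So for each $u\in\Gamma$ the set $S_u=\{R: R\mB u=\mA u\}$ is a coset of the one-parameter group of rotations about $\mA u$. It is a nonempty open subset of the line $(\mA u)\,q=q\,(\mB u)$ of $\Proj^3$. In particular $\Gamma$ is not a point.

Suppose that $\Gamma$ is a curve. The pairs $([u],R)$ with $R\in S_u$ form an open subset of a $\Proj^1$-bundle over $\Gamma$, which meets every fibre. The pairs $([u_R],R)$ with $R\in S$ are dense in this irreducible surface. So $\mA u\cdot\mu_R(X)=0$ on all of it, for $X\in\cX$. This says that $h_X/N$ is constant on each $S_u$. Using local sections, we see that $h_X/N$ comes from a regular function on the projective curve $\Gamma$. It is therefore a constant $c_X$. As $X$ runs over a basis of $\cX$, we obtain two independent quadrics $h_X-c_XN$ containing $S$, so $S$ is a plane.

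Suppose finally that $\Gamma=\Proj^2$. Then $|\mA u|^2=|\mB u|^2$ identically, and we can choose coordinates so that $\mA=I$ and $\mB=\pm I$. If $\mB=-I$, each $R\in S$ has the eigenvalue $-1$, hence trace $-1$, and $S$ is the plane $q_0=0$. If $\mB=I$, we can take $u_R=\vec q$, and (\ref{quat}) gives
$$\vec q\cdot\mu_R(X)=\frac{2q_0}{N}\sum\lambda_i\,|\vec q\times A_i|^2=\frac{2q_0}{N}\;\vec q\cdot\bigl(\tr(X)I-X\bigr)\vec q .$$
For $X\ne0$ the symmetric matrix $\tr(X)I-X$ is nonzero. Its quadratic form does not vanish on $S$, because $\Gamma=\Proj^2$. So $S$ is again the plane $q_0=0$.
\end{proof}

\subsection{The classification}

By (\ref{eigen}), the quadric $n\cdot Rv=0$ has signature $(2,2)$, so it is rational over $\R$. Theorem \ref{horizontal} and Propositions \ref{d2}, \ref{d45} and \ref{d3} now give our main result.

\begin{theorem}\label{main}
Consider any Gough-Stewart platform which is not architecturally singular, and let $d$ be its affine dimension. Every horizontal component of $\Sing$ is defined over $\R$ and rational over $\R$. The vertical components $S\times\C^3$ are as follows.
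\begin{enumerate}
\item If $d\ge4$, there is at most one, and $S$ is a real plane.
\item If $d=3$, each $S$ is a plane or a real quadric of signature $(2,2)$.
\item If $d=2$ and the affine map $A_i\mapsto b_i$ is a similarity, there are four, and the $S$ are planes.
\item If $d=2$ and this map is not a similarity, there is exactly one. It has a dense set of real points and is birational to the product of an elliptic curve and $\Proj^4$.
\end{enumerate}
Consequently, in cases 1--3 every irreducible component of $\Sing$ is rational, and it is rational over $\R$ whenever it is defined over $\R$. In case 4 exactly one component is not rational, and it is not even unirational.
\end{theorem}

There is always a horizontal component, since $F(R,P_1)=0$. So $\Sing$ is rational over $\R$ as soon as it is irreducible. Note also that the real points of a non-real plane of $\Proj^3$ form a line. In cases 1--3, the real singular configurations are therefore the real points of finitely many varieties which are rational over $\R$.

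\section{The reciprocal twist on the projective closure}\label{Sec4}

\subsection{Nonsingular cubic surfaces of singularities}

We return to the notation of Section \ref{Sec2}. For a generic architecture and the generic orientation, the following theorem is due to Coste and Moussa \cite{CM}.

\begin{theorem}\label{blowup}
For any architecture and any orientation such that $\Sigma^h$ is a nonsingular cubic surface, $Q$ is a nonsingular quadric and $x\mapsto\Lambda_x$ is a regular mapping $\rho:\Sigma^h\to Q$. It is the blowing-up of five distinct points, which are the reciprocal forms of rank $2$. The reciprocal twist mapping extends to a regular mapping on $\Sigma^h$. If the base is not planar, this extension is $\rho$ followed by a linear embedding. If the base is planar, it is $\rho$ followed by the projection from one of the five points.
\end{theorem}

\begin{proof}
The $P_i$ are not coplanar, since otherwise $\Sigma$ would contain a plane (see the proof of Theorem \ref{horizontal}). The cubic form $f|_H$ is an equation of $\Sigma^h$. A determinant vanishes to order at least $2$ where the corank is at least $2$. So $\dim\Lambda_x=1$ on $\Sigma^h$, and $\rho$ is regular. As $\Sigma^h$ is not covered by lines, the proof of Proposition \ref{components} shows that $\rho$ is birational onto a component of $Q$.

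If $Q$ were reducible, it would contain all the lines of some plane. For $x$ in this plane there would be a pencil of forms with $\omega(x,H)=0$, and one of them would have $x$ in its kernel. The plane would then lie in $\Sigma^h$. So $Q$ is irreducible.

A nonsingular cubic surface has no irreducible curve of self-intersection less than $-1$. Since $\rho$ factors through the minimal resolution of $Q$, it follows that $Q$ is not a cone. The squares of the canonical classes are $8$ and $3$, so $\rho$ is a composition of five blowings-up. Their centres are distinct points of $Q$, again because there is no curve of self-intersection less than $-1$. The fibre of $\omega$ is $\Proj(H\cap\ker\omega)$, which is a line exactly when $\omega$ has rank $2$.

The projection (\ref{proj}) is the identity on the hyperplane $t=0$. So the reciprocal twist at $P$ is the restriction of $\rho(x_P)$ to this hyperplane. The reciprocal forms with zero restriction are the $t\wedge\psi$, where $\psi$ vanishes at all the $(1,0,A_i)$. If the base is not planar, they are zero. If it is planar, they give a single point of $\Proj(\Lambda)$, of rank $2$. The projection from this point is regular on $\Sigma^h$, where the point has been blown up.
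\end{proof}

\subsection{Two questions about the points at infinity}

In \cite{CM}, the singularity condition at infinity in a direction $p$ is written as a relation between the two hexagons obtained by projecting base and platform along $p$, and its geometric meaning is left open. The rows of the first determinant in (\ref{F3}) are the Pl\"ucker coordinates of the lines joining $(\alpha_{1,i},\alpha_{2,i},0)$ to $(\beta_{1,i},\beta_{2,i},1)$. So the relation means that, \emph{when one hexagon is lifted to a parallel plane, the six lines joining corresponding vertices belong to a linear line complex}.

The second question concerns a square matrix of affine linear functions whose determinant defines a hypersurface with nonsingular projective closure. It asks whether the kernel mapping always extends to this closure. The answer is no. With parameters $(t_1,t_2,t_3)$, the matrix
$$\begin{pmatrix}1&-t_1\\0&t_3\end{pmatrix}$$
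is singular on the plane $t_3=0$. Its kernel $(t_1:1)$ has no limit at the point at infinity of the $t_2$-axis. The extension exists in Theorem \ref{blowup} because there the hypersurface is the determinant of a morphism of vector bundles on the whole projective space.

\section*{Conclusion}

The only obstruction to a rational parametrization of the singular configurations of a Gough-Stewart platform is the elliptic curve attached to a planar affine architecture which is not a similarity. This case is easy to recognize: the six points $(A_i,b_i)$ lie in a plane of $\R^6$, and the two hexagons are not similar.

We have not listed the architectures for which $\Sing$ is reducible. Theorem \ref{main} restricts the vertical components, and it would be interesting to have a description, in terms of the joints, of the architectures with several horizontal components.

\end{document}
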